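\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\I}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\title{Decomposition and Separation in Quantum Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
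We determine the long-time structure of an arbitrary sequence of quantum channels of bounded dimension, assuming no stationarity, irreducibility or strict positivity. Every such sequence carries moving noiseless subsystems whose total leakage over all time is finite, and it forgets everything else. This is a quantum version of the decomposition--separation theorem of Blackwell, Cohn and Sonin. We deduce a reverse union bound for quantum memories of any length, and a canonical form for matrix product states without translation invariance. For ergodic quantum processes the structure is exact and is governed by a compact group, which yields a characterization of strong irreducibility.
\end{abstract}

\section{Introduction}

The structure theorem of Kolmogorov and Doeblin divides the states of a finite Markov chain into a transient set and cyclic classes, inside which the chain mixes. It has a well-known counterpart for the powers of a quantum channel, which grew out of the Perron--Frobenius theory of Evans and H{\o}egh-Krohn \cite{EH}, and in which the classes become noiseless subsystems \cite{BNPV,Wo}. Driven open systems, actively corrected memories and inhomogeneous matrix product states lead instead to products of \emph{different} channels. The spectra of the individual channels say little about such a product.

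For channels sampled from an ergodic process, Movassagh and Schenker \cite{MS} showed that eventual strict positivity makes the product forget its input. Ekblad and Schenker \cite{ES1,ES2} then built a Perron--Frobenius theory without this hypothesis, and attached a finite abelian group of periods to each irreducible process. They also observed that this group does not decide the long-time behavior: independent Haar unitaries have a trivial group and forget nothing. So the underlying question remained open even for ergodic processes. What does a long product of quantum channels look like?

We answer this question for every sequence of channels of bounded dimension.

\subsection{Decomposition--separation theory}

Our model is the following theorem. It originates in a 1936 note of Kolmogorov and was proved in stages \cite{Bl,Co,So1}; see \cite{So2} for its history and a more detailed statement.

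\begin{thmx}[Blackwell, Cohn, Sonin]\label{A}
Consider a time-inhomogeneous Markov chain with at most $d$ states at each time. The states at time $n$ can be partitioned into sets $J_{0,n},\dots,J_{c,n}$, forming \emph{jets} $J_k=(J_{k,n})_n$, so that the following hold.
\begin{enumerate}
\item[(a)] \emph{Decomposition.} Almost every trajectory eventually stays in one jet $J_k$ with $k\ge1$, and the chain mixes within each of these jets.
\item[(b)] \emph{Separation.} The expected number of transitions between different jets is finite.
\end{enumerate}
\end{thmx}

A quantum process has neither trajectories nor a preferred basis, so we first say what jets and transitions should mean.

\begin{definition}[Quantum processes]
A \emph{quantum process of dimension at most $d$} is a sequence $\Phi=(\phi_n)_{n\ge1}$ of channels $\phi_n:B(H_{n-1})\to B(H_n)$ with $1\le\dim H_n\le d$. Put $\phi_{m,n}=\phi_n\circ\cdots\circ\phi_{m+1}$ and $\phi_{m,m}=\id$. An \emph{orbit} is a sequence $\rho_n=\phi_{m,n}(\rho)$, $n\ge m$, where $m\ge0$ and $\rho$ is a density matrix. We call $\Phi$ \emph{forgetful} if $\|\rho_n-\rho'_n\|_1\to0$ for any two orbits.
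\end{definition}

Fix Stinespring isometries $V_n:H_{n-1}\to E_n\otimes H_n$, with $E_n$ finite dimensional, so that $\phi_n^\dagger(x)=V_n^*(\I\otimes x)V_n$. For a sequence $x_n\in B(H_n)$ define
\[
(\Delta x)_n=\phi_{n+1}^\dagger(x_{n+1})-x_n,\qquad
(\partial x)_n=(\I\otimes x_{n+1})V_{n+1}-V_{n+1}x_n .
\]
We write $|y|^2=y^*y$. Operations on sequences and inequalities between them are termwise.

\begin{definition}[Codes and flow]
A \emph{code} for $\cA=\bigoplus_k\M_{d_k}$ is a sequence $\pi$ of $*$-homomorphisms $\pi_n:\cA\to B(H_n)$, not necessarily unital. Equivalently, it is a sequence of orthogonal decompositions
\begin{equation}\label{dec}
H_n=T_n\oplus\bigoplus_k\C^{d_k}\otimes K_{k,n},\qquad \pi_n(a)=0\oplus\bigoplus_k a^{(k)}\otimes\I .
\end{equation}
A sequence $b\ge0$ \emph{bounds the flow} of $\pi$ if
\begin{equation}\label{flow}
\pm\Delta\pi(a)\le b\quad\text{and}\quad|\partial\pi(a)|^2\le b
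\qquad\text{for all }a=a^*\in\cA,\ \|a\|\le1 .
\end{equation}
A sequence $b\ge0$ is \emph{summable} if $\sum_n\tr(\rho_nb_n)$ is bounded uniformly over all orbits, that is, if $\sup_m\|\sum_{n\ge m}\phi_{m,n}^\dagger(b_n)\|<\infty$.
\end{definition}

Zero flow means that all Kraus operators respect \eqref{dec} and act trivially on the factors $\C^{d_k}$. For a Markov chain and the indicator $p$ of a jet, we have $|\Delta p|=|\partial p|^2$, and the expectation of this operator is the probability of entering or leaving the jet. In the quantum case the two conditions in \eqref{flow} differ. For instance, let every $\phi_n$ be the identity on $\M_2$, and rotate a rank one projection by the angle $1/n$ at step $n$. Then $|\partial p|^2$ is summable, although $\tr(\rho p_n)$ need not converge. The first condition excludes such coherent drift.

Our main result is the following. We identify $\cA$ with its dual using the sum of the usual traces on its blocks.

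\begin{thm}[Quantum decomposition--separation]\label{T1}
Let $\Phi$ be any quantum process of dimension at most $d$. There are an algebra $\cA=\bigoplus_k\M_{d_k}$, a code $\pi$ with $\pi_n$ injective for large $n$, and, for large $n$, density matrices $\tau_{k,n}$ on $K_{k,n}$, such that the following hold. Write $R_n(\sigma)=0\oplus\bigoplus_k\sigma^{(k)}\otimes\tau_{k,n}$.
\begin{enumerate}
\item[(a)] \emph{Decomposition.} There are channels $D_m:B(H_m)\to\cA$ such that, for every $m$,
\[
D_n\phi_{m,n}=D_m,\qquad \lim_{n\to\infty}\|\phi_{m,n}-R_nD_m\|=0,\qquad \lim_{n\to\infty}D_nR_n=\id_\cA .
\]
\item[(b)] \emph{Separation.} The flow of $\pi$ is bounded by a summable sequence.
\end{enumerate}
The relations in \textup{(a)} determine $\cA$ up to isomorphism.
\end{thm}

Thus the information that survives forever is exactly a state on $\cA$. It is held in subsystems which, summed over all time, leak only a finite amount.

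The theorem has a form for finite products. A \emph{memory} is a chain $\phi_1,\dots,\phi_N$ with $H_0=H_N=\C^\kappa$. Its steps may include encoding, noise, correction and decoding. Its \emph{error} is
\[
\delta=\max\{\|\phi_{0,N}^\dagger(a)-a\|:a=a^*,\ \|a\|\le1\}.
\]
Its \emph{total flow} $L$ is the infimum of $\sum_{n=0}^{N-1}\tr(\phi_{0,n}(\I/\kappa)\,b_n)$ over all codes for $\M_\kappa$ with $\pi_0=\pi_N=\id$ and all $b$ satisfying \eqref{flow}. The usual way to certify a memory is a union bound: exhibit a code at each time and add up the one-step errors. This method is always sharp up to a constant.

\begin{thm}[Reverse union bound]\label{T2}
For each $d$ there is $C_d<\infty$ such that every memory of dimension at most $d$, of any length, satisfies $\delta/\kappa\le L\le C_d\,\delta$.
\end{thm}

Next, the process can be replaced by an exactly block diagonal one on the same spaces, even for an observer who holds the whole environment. Write $V_{m,n}:H_m\to E_{m+1}\otimes\cdots\otimes E_n\otimes H_n$ for the composition of $V_{m+1},\dots,V_n$.

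\begin{thm}[Canonical form]\label{T3}
In Theorem \ref{T1} there are, for all large $n$, nonzero subspaces $F_{k,n}\subseteq K_{k,n}$ and isometries $W_{k,n}:F_{k,n-1}\to E_n\otimes F_{k,n}$ with the following properties. For each $k$, the process defined by $(W_{k,n})_n$ is forgetful. The maps $V'_n=\bigoplus_k\I_{d_k}\otimes W_{k,n}$, extended by zero, satisfy
\[
\lim_{m\to\infty}\ \sup_{n>m}\ \big\|(V_{m,n}-V'_{m,n})\rho_m^{1/2}\big\|_{\mathrm{HS}}=0\qquad\text{for every orbit.}
\]
\end{thm}

The $V_n$ are the tensors of a matrix product state. So this is an analog, for arbitrary tensors, of the block canonical form of translation invariant states \cite{FNW,PVWC}. Corollary \ref{MPS} phrases it in terms of the state alone.

Finally we return to the setting of \cite{ES2}. Let $\theta$ be an invertible ergodic measure preserving transformation of a standard probability space $\Omega$, and let $\phi_\omega$ be a random channel on $\M_d$. The \emph{ergodic quantum process} $\Phi$ has products $\phi^{(n)}_\omega=\phi_{\theta^n\omega}\circ\cdots\circ\phi_{\theta\omega}$. For a compact metrizable group $G$ and a measurable $g:\Omega\to G$, put $g^{(n)}_\omega=g_{\theta^{n-1}\omega}\cdots g_\omega$. The \emph{compact extension} $\theta_g(\omega,h)=(\theta\omega,g_\omega h)$ preserves the product of the measure on $\Omega$ with Haar measure.

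\begin{thm}[Ergodic normal form]\label{T4}
For every ergodic quantum process there are a finite dimensional $C^*$-algebra $\cA$, a compact group $G\subseteq\operatorname{Aut}(\cA)$, a map $g:\Omega\to G$ with $\theta_g$ ergodic, a constant $\gamma>0$, and random channels $D_\omega:\M_d\to\cA$ and $R_\omega:\cA\to\M_d$, such that almost surely
\begin{gather*}
D_\omega R_\omega=\id,\qquad \phi_{\theta\omega}R_\omega=R_{\theta\omega}g_\omega,\qquad D_{\theta\omega}\phi_{\theta\omega}=g_\omega D_\omega,\\
\|\phi^{(n)}_\omega-R_{\theta^n\omega}\,g^{(n)}_\omega D_\omega\|\le C_\omega e^{-\gamma n}\quad\text{for some }C_\omega<\infty.
\end{gather*}
The pair $(\cA,G)$ is unique up to isomorphism.
\end{thm}

A \emph{steady state} is a random density matrix with $\phi_{\theta\omega}(\varrho_\omega)=\varrho_{\theta\omega}$. By \cite{ES1}, $\Phi$ is \emph{irreducible} exactly when it has only one steady state and that state is positive definite. It is then \emph{strongly irreducible} if $\|\phi^{(n)}_\omega(x)-\tr(x)\varrho_{\theta^n\omega}\|_1\to0$ almost surely for all $x\in\M_d$. (The definition in \cite{ES2} has a random $x$ and the mean of $\tr x$. We use $\tr x$ itself, as trace preservation requires.)

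Let $\Lambda_\Phi$ be the set of unimodular $\alpha$ for which $\phi_{\theta\omega}(x_\omega)=\alpha x_{\theta\omega}$ has a nonzero measurable solution, and let $\Lambda_\theta$ be the eigenvalue group of $\theta$. The group of periods in \cite{ES2} is $\Gamma_\Phi=\Lambda_\Phi/\Lambda_\theta$. The last theorem settles the question of how it relates to strong irreducibility, which is raised at the end of that paper.

\begin{thm}\label{T5}
For an irreducible ergodic quantum process the following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi$ is strongly irreducible.
\item[(b)] $G$ is trivial.
\item[(c)] $\Phi$ remains irreducible over every ergodic compact extension of $\theta$.
\item[(d)] The process defined by $\phi_\omega\otimes\phi_\omega$ over $\theta$ is irreducible.
\end{enumerate}
For every irreducible process, $\Gamma_\Phi$ is isomorphic to the group of characters $\chi$ of $G$ that occur in $\cA$ and satisfy $\chi(g_\omega)=\alpha f(\theta\omega)/f(\omega)$ for some constant $\alpha$ and measurable unimodular $f$.
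\end{thm}

For independent Haar unitaries, $\cA=\M_d$ and $G=PU(d)$. This group has no nontrivial characters, which explains why $\Gamma_\Phi$ does not detect it.

\subsection{Relation to other works}

Work on general products of channels has concentrated on the forgetful case $\cA=\C$ \cite{MS,Sou,Pa}. In particular, Pathirana \cite{Pa} characterizes forgetting through Dobrushin coefficients and obtains exponential rates for stationary processes. Ekblad \cite{Ek} describes the nondecaying part of a \emph{unital} ergodic process by multiplicative domains, and this is the closest predecessor of Theorem \ref{T4}. We know of no earlier quantum version of separation, or of Theorems \ref{T2} and \ref{T3}.

Separation is the main difficulty. The natural jets are level sets of a harmonic sequence, but Gordon and Sonin \cite{GS} showed that every fixed level can fail, already for a martingale with four values. Sonin's proof uses moving levels, called barriers. In the quantum case one must also handle observables that commute neither with each other nor with the state. We show that differences of bounded superharmonic sequences form an algebra, in which projections and then matrix units can be constructed.

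Several ingredients are borrowed. Harmonic elements are identified with a commutant as in \cite{BJKW}. The use of several resolvents together with polynomial interpolation is inspired by the matrix Carleson embedding theorem of Culiuc and Treil \cite{CT}. Lemma \ref{round} is a noncommutative form of Sonin's barrier theorem, and its proof changes signs at zeros as in the balayage formula of Az\'ema and Yor \cite{AY}. The lifting of matrix units follows the usual argument for AF algebras \cite[Ch.~III]{Da}, and Lemma \ref{cuc} uses Cuculescu's projections \cite{Cu}. The proofs of Theorems \ref{T4} and \ref{T5} are independent of Theorem \ref{T1} and combine more standard tools \cite{CE,FLQ,Ku,Zi}.

\subsection{Organization}

Section \ref{S2} constructs the algebra $\cA$. Section \ref{S3} proves Theorems \ref{T1} and \ref{T2}. Section \ref{S4} treats the canonical form and Section \ref{S5} the ergodic case. Section \ref{S6} lists some open problems.

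\section{Preliminaries}\label{S2}

A channel is a completely positive trace preserving map, and norms of such maps are induced by the trace norm. We use the standard fact that a bijective channel between finite dimensional $C^*$-algebras whose inverse is a channel is a $*$-isomorphism. Indeed, its adjoint is a unital complete order isomorphism, hence multiplicative, and a $*$-isomorphism is unitary for our trace.

Fix a process $\Phi$ of dimension at most $d$. We repeatedly use the telescoping identity
\begin{equation}\label{tel}
\sum_{n=m}^{N-1}\phi_{m,n}^\dagger\big((\Delta x)_n\big)=\phi_{m,N}^\dagger(x_N)-x_m .
\end{equation}
A sequence $x$ is \emph{harmonic} if $\Delta x=0$. It is \emph{superharmonic} if it is self-adjoint and $\Delta x\le0$.

\subsection{The tail algebra}

Let $E_{[1,n]}=E_1\otimes\cdots\otimes E_n$ and $\cH_n=E_{[1,n]}\otimes H_n$. Regard $\cH_{n-1}$ as a subspace of $\cH_n$ through $\I\otimes V_n$. Let $\cH$ be the completion of $\bigcup_n\cH_n$, and let $P_n$ be the projection onto $\cH_n$.

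The algebra $\fB_m=B(E_{[1,m]})$ acts compatibly on all $\cH_n$ with $n\ge m$. So it acts on $\cH$ and commutes with these $P_n$. Put $\fB=\bigcup_m\fB_m$, and define the \emph{tail algebra} to be the commutant
\[
\cA=\fB'\subseteq B(\cH).
\]
For $x\in B(H_n)$ let $\widehat x=(\I\otimes x)P_n\in B(\cH)$. The map $x\mapsto\widehat x$ is a $*$-homomorphism into the commutant of $\fB_n$, and
\begin{equation}\label{comp}
P_m\widehat xP_m=\widehat{\phi^\dagger_{m,n}(x)}\qquad(m\le n).
\end{equation}

\begin{lemma}\label{tail}
The relation $P_naP_n=\widehat{a_n}$ defines a linear bijection between $\cA$ and the bounded harmonic sequences. Moreover $\dim\cA\le d^2$.
\end{lemma}
\begin{proof}
If $a\in\cA$, then $P_naP_n$ commutes with $\fB_n$, so it has the form $\widehat{a_n}$. By \eqref{comp}, $(a_n)$ is harmonic. Conversely, if $(a_n)$ is bounded and harmonic, then \eqref{comp} shows that $\widehat{a_n}$ converges weakly to an operator $a$ with $P_naP_n=\widehat{a_n}$. This $a$ commutes with each $\fB_m$.

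On a finite dimensional subspace of $\cA$, the kernels of the maps $a\mapsto a_n$ decrease and have trivial intersection. So one of these maps is injective, and the subspace has dimension at most $d^2$.
\end{proof}

We may therefore write
\[
\cA=\bigoplus_k\M_{d_k},\qquad\cH=\bigoplus_k\C^{d_k}\otimes\cK_k,
\]
where $\fB$ acts on the spaces $\cK_k$ by inequivalent irreducible representations. Let $e^k_{ij}$ be the matrix units of $\cA$, and let $e_i$ be the standard basis vectors of $\C^{d_k}$.

For a trace class operator $\Theta$ on $\cH$, define its marginal $\Theta^{[n]}\in B(H_n)$ by $\tr(\Theta^{[n]}x)=\tr(\Theta\widehat x)$. Then $\|\Theta^{[n]}\|_1\le\|\Theta\|_1$. By \eqref{comp}, the orbit of $\rho$ from time $m$ is the sequence of marginals of $\eta\otimes\rho$, where $\eta$ is any density matrix on $E_{[1,m]}$.

\begin{lemma}\label{forget}
If $\tr(\Theta a)=0$ for all $a\in\cA$, then $\|\Theta^{[n]}\|_1\to0$.
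\end{lemma}
\begin{proof}
Choose contractions $x_n$ with $\|\Theta^{[n]}\|_1=\tr(\Theta\widehat{x_n})$. Every weak-$*$ cluster point of $(\widehat{x_n})$ commutes with $\fB$, so it lies in $\cA$.
\end{proof}

\subsection{Sequences with summable drift}

Let $\cS=\cS(\Phi)$ be the complex linear span of the bounded superharmonic sequences. It contains all bounded harmonic sequences, including $\I$.

\begin{lemma}\label{S}
\textup{(a)} A bounded self-adjoint sequence $x$ lies in $\cS$ if and only if $\pm\Delta x\le b$ for some summable $b$.

\textup{(b)} For $x\in\cS$, the operators $\widehat{x_n}$ converge strongly to an element $x_\infty\in\cA$.
\end{lemma}
\begin{proof}
(a) A self-adjoint element of $\cS$ is a difference $s-s'$ of bounded superharmonic sequences. Take $b=-\Delta(s+s')$, which is summable by \eqref{tel}. Conversely, given a summable $b$, its \emph{potential}
\begin{equation}\label{pot}
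h_m=\sum_{n\ge m}\phi^\dagger_{m,n}(b_n)
\end{equation}
is bounded and has $\Delta h=-b$. So $h$ and $h+x$ are superharmonic.

(b) Let $s$ be bounded and superharmonic. As $n\to\infty$, $\phi^\dagger_{m,n}(s_n)$ decreases to a limit $a_m$. The sequence $(a_m)$ is bounded and harmonic, so $\widehat{a_n}=P_naP_n\to a\in\cA$ strongly. The difference $u_n=s_n-a_n$ is bounded and positive, and $P_m\widehat{u_n}P_m\to0$ for each $m$. Hence $\widehat{u_n}\to0$ strongly.
\end{proof}

The last argument also shows that the potential \eqref{pot} has $h_\infty=0$.

\section{Separation}\label{S3}

Our plan is to show that $\cS$ is an algebra, and that the homomorphism $x\mapsto x_\infty$ has a right inverse which is a $*$-homomorphism. That right inverse is the code.

\subsection{A functional calculus}

We need one fact about interpolation. Let $f$ be a smooth real function on a compact interval $I$, and let $\Sigma\subset I$ have at most $2d$ points. Then $f$ agrees on $\Sigma$ with a real polynomial of degree less than $2d$ whose coefficients are bounded in terms of $f$, $I$ and $d$ alone. This follows from Newton's formula, since divided differences are bounded by derivatives of $f$.

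\begin{prop}\label{calc}
The space $\cS$ is a $*$-algebra. If $x\in\cS$, then $|\partial x|^2$ is summable. If $x\in\cS$ is self-adjoint and $f$ is smooth, then $f(x)\in\cS$.
\end{prop}
\begin{proof}
\emph{Step 1: one superharmonic sequence.} Let $s$ be bounded and superharmonic. We show that $s^2\in\cS$ and that $|\partial s|^2$ is summable. After adding a constant we may assume $0\le s\le M$.

For $1\le j\le2d$ put $r=r^{(j)}=(j+s)^{-1}$. Expanding the left side below gives
\[
(\partial r)_n^*\,\big(\I\otimes(j+s_{n+1})\big)\,(\partial r)_n=(\Delta r)_n+r_n(\Delta s)_nr_n .
\]
Since $j+s\ge1$ and $\Delta s\le0$, it follows that
\begin{equation}\label{res}
0\le|\partial r^{(j)}|^2\le\Delta r^{(j)} .
\end{equation}
By \eqref{tel}, $b=\sum_j\Delta r^{(j)}$ is summable.

Let $f$ be smooth and real, and fix $n$. The spectra of $s_n$ and $s_{n+1}$ together form a set $\Sigma$ of at most $2d$ points. Interpolate $f(t)\prod_{j=1}^{2d}(j+t)$ on $\Sigma$, divide by the product, and expand in partial fractions. This gives
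\[
f(t)=\sum_{j=1}^{2d}\frac{c_j}{j+t}\quad(t\in\Sigma),
\]
with real $c_j$ satisfying $|c_j|\le C$. The $c_j$ depend on $n$, but $C$ does not. The same coefficients serve at times $n$ and $n+1$, so
\[
(\Delta f(s))_n=\sum_jc_j(\Delta r^{(j)})_n,\qquad(\partial f(s))_n=\sum_jc_j(\partial r^{(j)})_n .
\]
By \eqref{res}, $\pm\Delta f(s)\le Cb$ and $|\partial f(s)|^2\le2dC^2b$. Now take $f(t)=t^2$ and $f(t)=t$.

\emph{Step 2: general elements.} Since $|y+z|^2\le2|y|^2+2|z|^2$, Step 1 shows that $|\partial x|^2$ is summable for every $x\in\cS$. The identity
\[
(s-s')^2=2s^2+2s'^2-(s+s')^2
\]
shows that $x^2\in\cS$ for every self-adjoint $x\in\cS$. By polarization $\cS$ is closed under $xy+yx$, so it contains all powers of $x$.

Choose a summable $b$ with $\pm\Delta(x^j)\le b$ for $0\le j<2d$. Interpolating a real $f$ by a polynomial on the spectra of $x_n$ and $x_{n+1}$ gives $\pm\Delta f(x)\le Cb$. So $f(x)\in\cS$ by Lemma \ref{S}.

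\emph{Step 3: products.} Apply Step 2 to the process $\id_{\M_2}\otimes\Phi$, of dimension at most $2d$. A matrix of sequences lies in $\cS(\id\otimes\Phi)$ exactly when its entries lie in $\cS(\Phi)$. This holds because superharmonicity is preserved by tensoring with a positive matrix and by compressing to a vector of $\C^2$. For $x\in\cS$, squaring $\left(\begin{smallmatrix}0&x^*\\x&0\end{smallmatrix}\right)$ therefore shows that $x^*x\in\cS$. Polarization gives all products.
\end{proof}

It follows that $x\mapsto x_\infty$ is a unital $*$-homomorphism from $\cS$ onto $\cA$. By polynomial approximation, $f(x)_\infty=f(x_\infty)$.

\subsection{Projections and matrix units}

A smooth function of a harmonic sequence is in general not a sequence of projections. The next lemma removes the intermediate eigenvalues one at a time.

\begin{lemma}\label{round}
Let $z\in\cS$ satisfy $0\le z\le\I$, and suppose that $e=z_\infty$ is a projection. Then there is $p\in\cS$ with $p_\infty=e$ such that each $p_n$ is a spectral projection of $z_n$ for a subset of $[1/2,1]$.
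\end{lemma}
\begin{proof}
For $i=1,2,3$ choose a smooth nondecreasing $f_i$ with $f_i(t)=0$ for $t\le(i-1)/3$ and $f_i(t)=1$ for $t\ge i/3$. Thus $f_1\ge f_2\ge f_3$.

Suppose that every $z_n$ has at most $\ell$ eigenvalues in $(0,1)$, counted with multiplicity, where $\ell\ge1$. We construct $z'\in\cS$ with $z'_n\in\{f_1(z_n),f_3(z_n)\}$, such that $z'_\infty=e$ and every $z'_n$ has at most $\ell-1$ eigenvalues in $(0,1)$. This suffices. Indeed, start from $f_3(z)$ and apply the construction $d$ times. The resulting terms are projections, and each is a function of $z_n$ that vanishes on $[0,2/3]$.

Call $n$ \emph{low} if $z_n$ has $\ell$ eigenvalues in $(0,1/3)$, and \emph{high} if it has $\ell$ eigenvalues in $(2/3,1)$. No time is both. Put $\iota(-1)=1$ and
\[
\iota(n)=\begin{cases}3&\text{if $n$ is low},\\1&\text{if $n$ is high},\\\iota(n-1)&\text{otherwise},\end{cases}
\qquad z'_n=f_{\iota(n)}(z_n).
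\]
If $\iota(n)=1$ then $n$ is not low, and if $\iota(n)=3$ then $n$ is not high. In both cases $z'_n$ has at most $\ell-1$ eigenvalues in $(0,1)$. Also $\widehat{z'_n}\to e$ strongly, because $f_1(e)=f_3(e)=e$.

It remains to show that $z'\in\cS$. The sequences
\[
u^{(1)}=f_1(z)-f_2(z),\qquad u^{(3)}=f_2(z)-f_3(z)
\]
are positive and lie in $\cS$. Choose a summable $b$ with $\pm\Delta u^{(i)}\le b$ for $i=1,3$, and put $u_n=u_n^{(\iota(n))}$. Then $z'_n-f_2(z_n)=\pm u_n$, with the sign determined by $\iota(n)$.

The key point is that
\begin{equation}\label{zero}
u_{n+1}=0\quad\text{whenever }\iota(n+1)\ne\iota(n).
\end{equation}
At a low time the spectrum lies in $[0,1/3)\cup\{1\}$, where $f_3=f_2$. At a high time it lies in $\{0\}\cup(2/3,1]$, where $f_1=f_2$. This proves \eqref{zero}.

Let $c_n=u_n$ if $\iota(n+1)\neq\iota(n)$, and $c_n=0$ otherwise. In the first case $(\Delta u)_n=-c_n$ by \eqref{zero}, and in the second $(\Delta u)_n\le b_n$. Hence $0\le c\le b-\Delta u$, and $c$ is summable by \eqref{tel}. The same two cases give $\pm\Delta(z'-f_2(z))\le b+c$. So $z'\in\cS$ by Lemma \ref{S}.
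\end{proof}

\begin{prop}\label{lift}
There is a $*$-homomorphism $\pi:\cA\to\cS$ with $\pi(a)_\infty=a$ for all $a\in\cA$.
\end{prop}
\begin{proof}
We construct $v_{k,i}\in\cS$ for $1\le i\le d_k$, and projections $q_k\in\cS$, such that
\begin{equation}\label{units}
v_{k,i}^*v_{l,j}=\delta_{kl}\delta_{ij}\,q_k,\qquad(v_{k,i})_\infty=e^k_{i1}.
\end{equation}
Then $\pi(e^k_{ij})=v_{k,i}v_{k,j}^*$ defines the required homomorphism.

Start with $q_k=\I$ for all $k$, and add the pairs $(k,i)$ one at a time. Throughout, $(q_k)_\infty$ is $\I$ or $e^k_{11}$. Suppose that \eqref{units} holds for the pairs treated so far, and let $Q\in\cS$ be the sum of their range projections $v_{l,j}v_{l,j}^*$. For a new pair $(k,i)$, let $y$ be the harmonic sequence of $e^k_{i1}$, and put
\[
w=(\I-Q)\,y\,q_k,\qquad z=w^*w .
\]
Then $w_\infty=e^k_{i1}$, $z_\infty=e^k_{11}$ and $0\le z\le q_k$. Lemma \ref{round} applied to $z$ gives a projection $p\in\cS$, and $p\le q_k$.

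Take a smooth real $f$ with $f(t)=t^{-1/2}$ on $[1/2,1]$, and set $v_{k,i}=wf(z)p\in\cS$. Then $v_{k,i}^*v_{k,i}=p$, $Qv_{k,i}=0$ and $(v_{k,i})_\infty=e^k_{i1}$. Replace $q_k$ by $p$, and replace each earlier $v_{k,j}$ by $v_{k,j}p$. Now \eqref{units} holds with the new pair included.
\end{proof}

We may now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\cA$ be the tail algebra, and let $\pi$ be given by Proposition \ref{lift}. Since $\widehat{\pi_n(e^k_{11})}\to e^k_{11}\ne0$ for each $k$, the map $\pi_n$ is injective for large $n$. Part (b) follows by applying Lemma \ref{S} and Proposition \ref{calc} to $\pi(a)$, for $a$ in a self-adjoint basis of $\cA$, and taking a multiple of the sum of the bounds.

For (a), let $D_m$ be the adjoint of the unital completely positive map $a\mapsto a_m$ of Lemma \ref{tail}. Harmonicity gives $D_n\phi_{m,n}=D_m$.

Choose unit vectors $\zeta_k\in\cK_k$, and put
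\begin{equation}\label{xi}
\xi_{k,n}=\widehat{\pi_n(e^k_{11})}(e_1\otimes\zeta_k)\in E_{[1,n]}\otimes e_1\otimes K_{k,n}.
\end{equation}
The vectors $\xi^i_{k,n}=\widehat{\pi_n(e^k_{i1})}\xi_{k,n}$ converge to $e_i\otimes\zeta_k$. For large $n$, let $\tau_{k,n}$ be the normalized marginal of $\xi_{k,n}$ on $K_{k,n}$. The marginal of $|\xi^i_{k,n}\rangle\langle\xi^j_{k,n}|$ on $H_n$ is then $\|\xi_{k,n}\|^2R_n(e^k_{ij})$. So, writing $\Theta_\sigma=\bigoplus_k\sigma^{(k)}\otimes|\zeta_k\rangle\langle\zeta_k|$ for $\sigma\in\cA$, we have
\begin{equation}\label{marg}
\|\Theta_\sigma^{[n]}-R_n(\sigma)\|_1\to0 .
\end{equation}

Let $\rho$ be a density matrix on $H_m$, and put $\sigma=D_m(\rho)$. The operators $\eta\otimes\rho$ and $\Theta_\sigma$ define the same functional on $\cA$. By Lemma \ref{forget} and \eqref{marg}, $\|\phi_{m,n}(\rho)-R_nD_m(\rho)\|_1\to0$. This proves the second relation in (a). The third follows from
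\[
\tr(D_nR_n(\sigma)\,a)=\tr(R_n(\sigma)a_n)=\tr(\Theta_\sigma P_naP_n)+o(1)\longrightarrow\tr(\sigma a).
\]

For uniqueness, suppose that an algebra $\cA'$ and channels $D'_m,R'_n$ also satisfy the relations in (a). Any limit point $\beta$ of $D'_nR_n$ is a channel with $D'_m=\beta D_m$ for all $m$. Likewise $D_m=\beta'D'_m$ for a channel $\beta'$. Since $D_m$ and $D'_m$ are surjective for large $m$, the channels $\beta$ and $\beta'$ are mutually inverse. Hence $\cA\cong\cA'$.
\end{proof}

\begin{cor}\label{crit}
The following are equivalent: \textup{(i)} $\Phi$ is not forgetful; \textup{(ii)} $\cA\ne\C$; \textup{(iii)} there are a sequence of projections $p$, a summable $b$ with $\pm\Delta p\le b$, and an orbit with $0<\lim_n\tr(\rho_np_n)<1$.
\end{cor}
\begin{proof}
If $\cA=\C$, then $\Phi$ is forgetful by Theorem \ref{T1}(a). If $\Phi$ is forgetful, then every bounded harmonic sequence is scalar, so $\cA=\C$. Given (iii), $p_\infty$ is a nontrivial projection in $\cA$. Given a nontrivial projection $e\in\cA$, take $p=\pi(e)$ and the orbit of the maximally mixed state from a sufficiently late time.
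\end{proof}

\begin{remark}
If the $\phi_n$ come from stochastic matrices, then harmonic sequences are diagonal, and so is every sequence built from them above. The projections $\pi(e^k_{11})$ are then indicators of jets, and we recover Sonin's separation statement in Theorem \ref{A}.
\end{remark}

\subsection{Finite memories}

Theorem \ref{T1} applies to every process, in particular to a concatenation of worse and worse memories. This yields the uniform bound.

\begin{proof}[Proof of Theorem \ref{T2}]
Consider a code for $\M_\kappa$ along a memory, with $\pi_0=\id$. Let $b$ bound its flow, and put $\ell=\sum_n\tr(\phi_{0,n}(\I/\kappa)b_n)$. The positive operator $\sum_n\phi_{0,n}^\dagger(b_n)$ has trace $\kappa\ell$. So \eqref{tel} gives
\begin{equation}\label{union}
\|\phi^\dagger_{0,N}(\pi_N(a))-a\|\le\kappa\ell\qquad(a=a^*,\ \|a\|\le1).
\end{equation}
In particular $\delta\le\kappa L$. Taking $\pi_n=0$ for $0<n<N$ shows that always $L\le4$.

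Suppose that no $C_d$ exists. Then there are memories with a common $\kappa$ and with $L_j>2^j\delta_j$ for all $j\ge1$. Put $n_j=\lceil1/L_j\rceil$, so that $1\le n_jL_j\le5$ and $n_j\delta_j\le5\cdot2^{-j}$. Form a process by running $n_1$ copies of the first memory, then $n_2$ copies of the second, and so on. Let its $i$th segment run from time $t_{i-1}$ to $t_i$, with error $\delta^{(i)}$ and total flow $L^{(i)}$. Then
\begin{equation}\label{hump}
\sum_i\delta^{(i)}<\infty,\qquad\sum_iL^{(i)}=\infty .
\end{equation}

Let $\cA$, $\pi$ and a summable $b$ be given by Theorem \ref{T1}. For $a\in\M_\kappa$, the limits $x_n=\lim_i\phi^\dagger_{n,t_i}(a)$ exist by \eqref{hump}. They form a bounded harmonic sequence with $x_{t_i}\to a$, so $\dim\cA\ge\kappa^2$. Thus, for large $i$, the injective map $\pi_{t_i}:\cA\to\M_\kappa$ is an isomorphism.

Put $\ell_i=\sum_{t_{i-1}\le n<t_i}\tr(\phi_{t_{i-1},n}(\I/\kappa)b_n)$. Choose $i_0$ with $\sum_{i>i_0}\delta^{(i)}\le1/(2\kappa)$. Segment $i$ moves a state by at most $\delta^{(i)}$ in trace norm. So the orbit of $\I/\kappa$ from time $t_{i_0}$ satisfies $\rho_{t_i}\ge\I/(2\kappa)$ for all $i\ge i_0$, and
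\[
\sum_{i>i_0}\ell_i\le2\sum_n\tr(\rho_nb_n)<\infty .
\]

For large $i$, use the code $\pi_n\circ\pi_{t_{i-1}}^{-1}$ on segment $i$. It starts at the identity and ends at an automorphism $\beta_i$. By \eqref{union}, every self-adjoint contraction $a$ satisfies
\[
\|\beta_i(a)-a\|\le\varepsilon_i:=\kappa\ell_i+\delta^{(i)} .
\]
Replace $\beta_i$ by the identity, and replace the last $b_n$ of the segment by $2b_n+(\varepsilon_i+2\varepsilon_i^2)\I$. Then \eqref{flow} still holds, so $L^{(i)}\le2\ell_i+\varepsilon_i+2\varepsilon_i^2$. The right side has a finite sum over $i$, contradicting \eqref{hump}.
\end{proof}

\section{The canonical form}\label{S4}

A vector in $\cK_k$ need not be a matrix product state. We first find one that is, with bond dimensions small enough to fit inside the spaces $K_{k,n}$.

\begin{lemma}\label{cuc}
For each $k$ there is a unit vector $\zeta_k\in\cK_k$ whose density matrix on $E_{[1,n]}$ has rank at most $\dim K_{k,n}$ for all large $n$.
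\end{lemma}
\begin{proof}
Let $e=e^k_{11}$, let $b$ be a summable bound for the flow, and let $h$ be its potential \eqref{pot}. The sequence $s=\pi(e)-h$ has $\Delta s\ge0$ and $s_\infty=e$. Since $s_n\le\pi_n(e)$, the operator $s_n$ has at most $\dim K_{k,n}$ positive eigenvalues. Since $\widehat{s_n}\to e$ strongly, we can choose $m$ and $\Psi\in\cH_m$ with $c=\langle\Psi,\widehat{s_m}\Psi\rangle>0$.

For $n\ge m$ write $\Psi=\sum_i\psi_i\otimes f_i$, where $\psi_i\in E_{[1,n]}$ and $(f_i)$ is an orthonormal eigenbasis of $s_n$ with eigenvalues $\lambda_i$. The operator $A_n=\sum_i\lambda_i|\psi_i\rangle\langle\psi_i|\in\fB_n$ satisfies
\[
\tr(A_ny)=\langle\Psi,y\,\widehat{s_n}\Psi\rangle\qquad(y\in\fB_n),
\]
where the trace is taken on $E_{[1,n]}$. Every compression of $A_n$ has at most $\dim K_{k,n}$ positive eigenvalues.

Put $q_{m-1}=\I$. For $n\ge m$, let $q_n\in\fB_n$ be the spectral projection of $q_{n-1}A_nq_{n-1}$ for $(0,\infty)$. Then $q_n\le q_{n-1}$, and $q_n$ has rank at most $\dim K_{k,n}$ on $E_{[1,n]}$. We have $\tr(A_mq_m)\ge\tr A_m=c$. For $n>m$,
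\[
\tr(A_nq_n)\ge\tr(A_nq_{n-1})=\langle q_{n-1}\Psi,\widehat{s_n}\,q_{n-1}\Psi\rangle\ge\tr(A_{n-1}q_{n-1}).
\]
The last step uses $q_{n-1}\Psi\in\cH_{n-1}$, equation \eqref{comp}, and $\Delta s\ge0$.

The $q_n$ decrease strongly to a projection $q$ commuting with $\cA$, and in the limit $\langle\Psi,qe\Psi\rangle\ge c$. So $qe\Psi$ is a nonzero multiple of a unit vector $e_1\otimes\zeta_k$. This vector is fixed by every $q_n$, which gives the rank bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\zeta_k$ from Lemma \ref{cuc}. The spaces $\cK_k^{(n)}=\fB_n\zeta_k$ increase, and their union is dense in $\cK_k$ by irreducibility. As a $\fB_n$-module, $\cK_k^{(n)}=E_{[1,n]}\otimes Z_{k,n}$, where $\dim Z_{k,n}$ is the rank in Lemma \ref{cuc}. The inclusion $\cK_k^{(n-1)}\subseteq\cK_k^{(n)}$ commutes with $\fB_{n-1}$, so it is given by an isometry $Z_{k,n-1}\to E_n\otimes Z_{k,n}$.

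The vectors $\xi_{k,n}$ of \eqref{xi} converge to $e_1\otimes\zeta_k$. So the marginals of $\xi_{k,n}$ and $\zeta_k$ on $E_{[1,n]}$ have trace distance tending to zero. For large $n$ we have $\dim Z_{k,n}\le\dim K_{k,n}$. Uhlmann's theorem \cite[Ch.~3]{Wa} therefore gives isometries $U_{k,n}:Z_{k,n}\to K_{k,n}$ with
\begin{equation}\label{uhl}
\|(\I\otimes U_{k,n})\zeta_k-\xi_{k,n}\|\to0 ,
\end{equation}
where $K_{k,n}$ is identified with $e_1\otimes K_{k,n}$. Let $F_{k,n}$ be the range of $U_{k,n}$. Let $W_{k,n}$ be the isometry $Z_{k,n-1}\to E_n\otimes Z_{k,n}$, transported by these maps.

Start the process $(W_{k,n})_n$ at a large time $n_0$. Its space $\cH$ from Section \ref{S2}, tensored with $E_{[1,n_0]}$, is $\cK_k$. By irreducibility its tail algebra is $\C$, so it is forgetful by Corollary \ref{crit}.

The maps $\I\otimes U_{k,n}$ combine into a partial isometry $U_n$ on $\cH$, with initial space $\bigoplus_k\C^{d_k}\otimes\cK_k^{(n)}$ and range in $\cH_n$. It commutes with $\fB_n$, and $U_na=\widehat{\pi_n(a)}U_n$ for $a\in\cA$. With \eqref{uhl} this gives
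\[
U_n\,ya(e_1\otimes\zeta_k)\to ya(e_1\otimes\zeta_k)\qquad(y\in\fB,\ a\in\cA).
\]
These vectors span a dense subspace, so $U_n\to\I$ strongly. Since the $U_n$ are contractions, also $U_n^*\to\I$ strongly.

By construction, $\I\otimes V'_{m,n}=U_nU_m^*$ on $\cH_m$, while $\I\otimes V_{m,n}$ is the inclusion of $\cH_m$ in $\cH_n$. If an orbit consists of the marginals of $\Theta=\eta\otimes\rho$, then
\[
\|(V_{m,n}-V'_{m,n})\rho_m^{1/2}\|_{\mathrm{HS}}=\|(\I-U_nU_m^*)\Theta^{1/2}\|_{\mathrm{HS}},
\]
which tends to zero as $m,n\to\infty$.
\end{proof}

For a state $\varphi$ on the spin chain $\bigotimes_{n\ge1}B(E_n)$, let $r_n(\varphi)$ be the rank of its density matrix on the first $n$ sites. For a pure state, this is the bond dimension at the $n$th bond.

\begin{cor}\label{MPS}
Suppose that $\sup_nr_n(\varphi)<\infty$. Then the GNS representation of $\varphi$ is a finite sum of inequivalent irreducible representations with finite multiplicities $d_k$. There are vector states $\varphi_k$ of these irreducible representations, and weights $w_k>0$ with sum one, such that
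\[
\sum_kd_k\,r_n(\varphi_k)\le r_n(\varphi)\quad\text{for large }n,\qquad
\lim_{n\to\infty}\Big\|\Big(\varphi-\sum_kw_k\varphi_k\Big)\Big|_{\text{sites}>n}\Big\|=0 .
\]
\end{cor}
\begin{proof}
Let $\Psi$ be the GNS vector. Then $\fB_n\Psi=E_{[1,n]}\otimes H_n$ with $\dim H_n=r_n(\varphi)$. The inclusions of these spaces define a process whose space $\cH$ is the GNS space. Let $\varphi_k$ be the state of the vector $\zeta_k$ in Lemma \ref{cuc}. The rank inequality follows from \eqref{dec}.

Let $w_k$ be the squared norm of the component of $\Psi$ in $\C^{d_k}\otimes\cK_k$. Then $\varphi$ and $\sum_kw_k\varphi_k$ are normal states that agree on the center $\fB'\cap\fB''$. If $y_n$ are contractions supported on the sites beyond $n$, every weak-$*$ cluster point of $(y_n)$ lies in that center. This gives the limit.
\end{proof}

\section{Ergodic quantum processes}\label{S5}

We use three published results.
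\begin{enumerate}
\item[(O)] \emph{Semi-invertible Oseledets theorem} \cite{FLQ}. A bounded matrix cocycle over an invertible ergodic system has a measurable invariant splitting into Lyapunov spaces. On a space with finite exponent the cocycle is bijective, and its determinant grows at that exponent times the dimension.
\item[(C)] \emph{Choi--Effros theorem} \cite{CE}. The range of a unital completely positive idempotent is unitally completely order isomorphic to a $C^*$-algebra. Dually, an idempotent channel on $\M_d$ factors as $RD$, for channels $D:\M_d\to\cA$ and $R:\cA\to\M_d$ with $DR=\id$.
\item[(Z)] \emph{Zimmer's theorem} \cite{Zi}. A measurable cocycle over an ergodic system with values in a compact metrizable group is cohomologous to a cocycle $g$ into a closed subgroup $G$ for which $\theta_g$ is ergodic on $\Omega\times G$. The subgroup is unique up to conjugacy.
\end{enumerate}
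We also use the following remark. If $f\ge0$ is measurable and $f\circ\theta^n\to0$ almost surely, then $f=0$, because $\theta$ preserves the measure.

\begin{proof}[Proof of Theorem \ref{T4}]
Apply (O) on the self-adjoint matrices. Channels have norm one, so the top exponent is zero. Let $X_\omega$ be the top space, and let $\Pi_\omega$ be the projection onto it along the other spaces. For some $\gamma>0$,
\begin{equation}\label{osel}
\phi_{\theta\omega}\Pi_\omega=\Pi_{\theta\omega}\phi_{\theta\omega},\qquad\|\phi^{(n)}_\omega(\id-\Pi_\omega)\|\le C_\omega e^{-\gamma n}.
\end{equation}

We first show that $\phi_{\theta\omega}:X_\omega\to X_{\theta\omega}$ is an isometry for the trace norm. Let $B_\omega$ be the unit ball of $X_\omega$. Its Euclidean volume is bounded above and below uniformly in $\omega$. The ratio $J(\omega)=\operatorname{vol}(\phi_{\theta\omega}B_\omega)/\operatorname{vol}(B_{\theta\omega})$ is at most one, and $n^{-1}\sum_{i<n}\log J(\theta^i\omega)\to0$ by (O). By the ergodic theorem, $J=1$ almost surely. Hence $\phi_{\theta\omega}B_\omega=B_{\theta\omega}$.

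Next we show that $\Pi_\omega$ is a channel. By Poincar\'e recurrence and compactness, for almost every $\omega$ there are $n_j\to\infty$ such that $\Pi_{\theta^{n_j}\omega}\to\Pi_\omega$ and $\phi^{(n_j)}_\omega$ converges to a channel $\psi$. By \eqref{osel}, $\psi=\psi\Pi_\omega=\Pi_\omega\psi$, and $\psi$ is an isometry of $X_\omega$. The isometry group of $X_\omega$ is compact, so $\Pi_\omega$ is a limit of positive powers of $\psi$ (compare \cite{Ku}). Thus $\Pi_\omega$ is a channel. Taking limits in the same way shows that
\begin{equation}\label{inv}
\Pi_\omega=\psi'\phi_{\theta\omega}\quad\text{for some channel }\psi'.
\end{equation}

Factor $\Pi_\omega=R_\omega D_\omega$ through an algebra $\cA_\omega$, using (C). The channel $g_\omega=D_{\theta\omega}\phi_{\theta\omega}R_\omega$ is bijective, and by \eqref{inv} its inverse is the channel $D_\omega\psi'R_{\theta\omega}$. So $g_\omega$ is a $*$-isomorphism from $\cA_\omega$ to $\cA_{\theta\omega}$.

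These choices can be made measurably. For each of the finitely many possible algebras, the pairs of channels with $DR=\id$ form a compact set. The continuous map $(D,R)\mapsto RD$ on this set has compact range and a Borel right inverse. If $RD=R'D'$, then $D'R$ and $DR'$ are mutually inverse channels, so the ranges for nonisomorphic algebras are disjoint. The isomorphism class of $\cA_\omega$ is therefore measurable and invariant, hence constant, and we may take $D_\omega$ and $R_\omega$ measurable.

Apply (Z) to $g:\Omega\to\operatorname{Aut}(\cA)$, and absorb the change of cocycle into $D_\omega$ and $R_\omega$. The stated identities and the estimate now follow from \eqref{osel}.

For uniqueness, let $D',R',g'$ be other data as in the theorem. The kernel of $D'_\omega$ consists of the matrices $x$ with $\phi^{(n)}_\omega(x)\to0$, so it equals $\ker\Pi_\omega$. The function $\omega\mapsto\|(\id-\Pi_\omega)R'_\omega\|$ tends to zero along $\theta$-orbits, so it vanishes. Hence $R'_\omega D'_\omega=\Pi_\omega$. The isomorphisms $D'_\omega R_\omega$ make $g$ and $g'$ cohomologous, and (Z) finishes the proof.
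\end{proof}

The channels $(g^{(m)}_\omega)^{-1}D_{\theta^m\omega}$ and $R_{\theta^n\omega}g^{(n)}_\omega$ satisfy the relations in Theorem \ref{T1}(a). So $\cA$ is the tail algebra of almost every realization.

\begin{proof}[Proof of Theorem \ref{T5}]
Each $G$-invariant density matrix $\sigma\in\cA$ gives a steady state $R_\omega(\sigma)$, and $R_\omega$ is injective. By irreducibility, the only elements of $\cA$ fixed by $G$ are the scalars. In particular, $G$ is trivial if and only if $\cA=\C$. So (b) implies (a) by Theorem \ref{T4}.

Assume (a). The convergence in (a) passes to every extension, with steady state $\varrho$, and to the tensor square, with steady state $\varrho\otimes\varrho$. In each case the distance to any other steady state tends to zero along orbits of the base, so it vanishes. Both steady states are positive definite. This proves (c) and (d).

Now suppose that $\cA\ne\C$. Over the ergodic extension $\theta_g$, every density matrix $\sigma\in\cA$ gives a steady state $(\omega,h)\mapsto R_\omega(h\sigma)$. So (c) fails. Next, let $(x_i)$ be an orthonormal basis of the traceless self-adjoint elements of $\cA$. The group $G$ acts orthogonally on this space. So $\I\otimes\I+\varepsilon\sum_ix_i\otimes x_i$ is invariant under the diagonal action, and it is positive for small $\varepsilon$. Normalizing and applying $R_\omega\otimes R_\omega$ gives distinct steady states of the tensor square. So (d) fails. This proves the equivalences.

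It remains to identify $\Gamma_\Phi$. If $v\neq0$ and $hv=\chi(h)v$ for all $h\in G$, then $v^*v$ is fixed by $G$, so $v$ is a multiple of a unitary. Hence the characters in the statement form a group. For such a character, $x_\omega=f(\omega)R_\omega(v)$ shows that $\alpha\in\Lambda_\Phi$. Two admissible values of $\alpha$ differ by an element of $\Lambda_\theta$. So $\chi\mapsto\alpha\Lambda_\theta$ is a well-defined homomorphism into $\Gamma_\Phi$.

If $\alpha\in\Lambda_\theta$, we may change $f$ so that $\alpha=1$. Then $\chi(h)/f(\omega)$ is $\theta_g$-invariant, hence constant, and $\chi=1$. This proves injectivity.

For surjectivity, suppose that $\phi_{\theta\omega}(x_\omega)=\alpha x_{\theta\omega}$ with $|\alpha|=1$ and $x\ne0$. By \eqref{osel}, $\|(\id-\Pi_\omega)x_\omega\|_1$ tends to zero along $\theta$-orbits, so it vanishes. Thus $x_\omega=R_\omega(a_\omega)$ with $g_\omega a_\omega=\alpha a_{\theta\omega}$. The function $F(\omega,h)=h^{-1}a_\omega$ satisfies $F\circ\theta_g=\bar\alpha F$. Eigenvalues of an ergodic transformation are simple, so $F$ takes values almost everywhere in one line $\C v$. By continuity in $h$, this line is $G$-invariant, with some character $\chi$, and $a_\omega=f(\omega)v$. Finally $\chi(g_\omega)f(\omega)=\alpha f(\theta\omega)$, and $|f|$ is a nonzero constant by ergodicity.
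\end{proof}

\section{Final remarks}\label{S6}

\subsection{The constant}

The proof of Theorem \ref{T2} is by contradiction and gives no value for $C_d$. Its true growth would measure how much a memory can gain from cancellation between errors made at different times. We do not know this growth, even when the stored system is one qubit.

\subsection{Unbounded dimension}

The bound on the dimension makes $\cA$ finite dimensional, limits the number of interpolation points in Proposition \ref{calc}, and ends the induction in Lemma \ref{round}. It would be interesting to find conditions under which separation persists in infinite dimensions, for example under an energy constraint.

\end{document}
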